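\documentclass[fleqn,10pt,preprint,1p]{elsarticle}
\usepackage[intlimits,reqno]{amsmath}
\usepackage{longtable}
\def\Z#1{\zeta(#1)}
\def\app{{\left(\frac{\alpha}{\pi}\right)}}
\def\Li{{\mathrm{Li}}}
\def\av#1{\langle #1\rangle}
\def\FP{\mathrm{FP}\!\!\int_1^\infty\!\! dc\;}
\def\Eq#1{Eq.(\ref{#1})}
\def\Eqs#1#2{Eqs.(\ref{#1})-(\ref{#2})}
\begin{document}
\begin{frontmatter}
\title{Analytical calculation of 5-loop vacuum polarization contributions
to the slope of the Dirac form factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The slope of the Dirac form factor in QED is known through four loops.
We calculate its first 5-loop contributions, those of the three
gauge-invariant sets in which one-loop and two-loop vacuum polarizations are
inserted in the one-loop vertex. Two sets are obtained in closed form,
$$
m^2F_1'(0)\big|_{\rm I(a)}=0.010226486\ldots\app^5,\qquad
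m^2F_1'(0)\big|_{\rm I(b)}=0.051778089\ldots\app^5 .
$$
The third is reduced exactly to known constants and three integrals of
polylogarithms. We show that at every loop order the diagrams of this kind
are positive and evaluate to alternating Euler sums, and we determine their
large-order behaviour. At four loops the method gives closed forms for two
sets, which agree with Laporta's numerical values. The other 5-loop sets are
not calculated.
\end{abstract}
\end{frontmatter}

In Ref.\cite{Laporta:slope} Laporta obtained the 4-loop QED coefficient of the
slope of the Dirac form factor to 1100 digits, together with a semi-analytical
fit. The planar non-polylogarithmic constants which occur at this order have
since been recovered from canonical differential equations \cite{Forner}.
To our knowledge, no contribution to the slope has been published beyond four
loops. In this paper we calculate three gauge-invariant sets of 5-loop
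diagrams, and we treat the corresponding diagrams at all orders.
This falls short of the complete 5-loop coefficient: the three sets contain
19 of the 12672 vertex diagrams, which form 32 sets in the classification of
Ref.\cite{AHKN}.

Let $m$ be the electron mass and $t$ the squared momentum transfer. We write
the mass-independent part of the slope as
\begin{equation}
m^2\left.\frac{dF_1(t)}{dt}\right|_{t=0}=\sum_{n\ge1}A_n\app^n .
\end{equation}
The coefficient $A_1$ is infrared divergent. The next three are
\cite{BMR,MvR,Laporta:slope}
\begin{equation}
A_2=0.469941487\ldots,\quad A_3=0.171720018\ldots,\quad A_4=0.886545673\ldots\ .
\end{equation}

Consider the one-loop vertex with a chain of $a$ one-loop and $b$ proper
two-loop vacuum polarizations on its photon line, with $a+b\ge1$. We call
$X_{a,b}$ the contribution of one ordering of the chain to $A_{1+a+2b}$.
There are $\binom{a+b}{a}$ orderings, and together they form a
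gauge-invariant set. At five loops these are the sets I(a), I(b) and I(c) of
Ref.\cite{AHKN}, with 1, 9 and 9 diagrams. Our results for them are
\begin{align}
A_5^{\rm I(a)}&=X_{4,0}=0.010226486\ldots\ ,\label{numa}\\
A_5^{\rm I(b)}&=3X_{2,1}=0.051778089\ldots\ ,\label{numb}\\
A_5^{\rm I(c)}&=X_{0,2}\approx0.06904\ .\label{numc}
\end{align}
The first two numbers come from closed forms. The third involves a numerical
estimate, described below.

According to Ref.\cite{Laporta:slope}, $A_4$ shifts the $n$S level of hydrogen
by $36.11\,{\rm Hz}/n^3$. One unit of $A_5$ therefore gives
$0.0946\,{\rm Hz}/n^3$, and the three sets give
\begin{equation}
\Delta f_{\rm slope}(n{\rm S},\ \text{I(a)+I(b)+I(c)})\approx\frac{0.0124}{n^3}\ {\rm Hz}\ ,
\end{equation}
far below present experimental errors.

The closest earlier work concerns the $g$-$2$. The 4-loop analogues of our sets
were found analytically in Ref.\cite{CTR}. At five loops, Ref.\cite{Laporta94}
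gave expansions in the mass ratio, Ref.\cite{SLK} treated chains of one-loop
insertions, and Refs.\cite{AHKN,BMM} gave numerical values.
For the slope, the dispersive treatment of a vacuum polarization insertion is
standard \cite{BMR,KIK}. We convert it to a space-like integral, following
what Lautrup and de Rafael did for the $g$-$2$ \cite{LdR}.

The analytical expressions contain zeta values, $\ln2$ and the two constants
\begin{align}
u_4&=2\Li_4\left(\tfrac12\right)+\tfrac1{12}\ln^42-\tfrac12\Z2\ln^22=0.6590376165\ldots\ ,\\
u_6&=\sum_{N>n\ge1}\frac{(-1)^{N+n}}{N^5\,n}=-0.0299016355\ldots\ .
\end{align}
In order of increasing weight, they are
\begin{equation}\label{Ia}
A_5^{\rm I(a)}=\frac{83153653}{33067440}+\frac{128}{729}\Z2+\frac{16}{945}\Z3
+\frac{5792}{40095}\Z4-\frac{232}{81}\Z5\ ,
\end{equation}
\begin{align}\label{Ib}
A_5^{\rm I(b)}={}&-\frac{1172109643}{142884000}+\frac{195347}{14580}\Z2
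+\frac{329980289}{23814000}\Z3\nonumber\\
&-\frac{17932799}{6350400}\Z4-\frac{176}{525}u_4
-\frac{327773}{10368}\Z5+\frac{13547}{3240}\Z2\Z3\nonumber\\
&+\frac{35}{72}\Z4\ln2
+\frac{2071}{72}\Z6-\frac{779}{36}\zeta^2(3)+\frac{304}{9}u_6\ ,
\end{align}
\begin{align}\label{Ic}
A_5^{\rm I(c)}={}&\frac{14219857}{9072000}-\frac{128747}{9450}\Z2
-\frac{56703769}{4536000}\Z3
+\frac{8973935447}{111132000}\Z4\nonumber\\
&-\frac{43874}{2025}u_4-\frac{4060921}{134400}\Z5+\frac{4454}{175}\Z2\Z3
-\frac{7873}{112}\Z4\ln2\nonumber\\
&+\frac{1115}{32}\Z6-\frac{20255}{768}\zeta^2(3)+\frac{85}{4}u_6
+\frac{1}{135}C_5+\frac{47}{630}C_6-\frac1{12}C_7\ .
\end{align}
The last three constants are
\begin{equation}\label{Cdef}
C_5=\int_0^1\frac{J^2\,dy}{1-y}\ ,\qquad
C_6=\int_0^1\frac{IJ\,dy}{1-y}\ ,\qquad
C_7=\int_0^1\frac{I^2\,dy}{1-y}\ ,
\end{equation}
where, with $y=e^{-\theta}$ and $\Phi_n=\Li_n(y)+2\Li_n(-y)$,
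\begin{align}
I&=6\Z3+12\Phi_3+8\theta\Phi_2+2\theta^2\Phi_1\ ,\label{Idef}\\
J&=\frac{dI}{d\theta}=-4\Phi_2-4\theta\Phi_1-2\theta^2\Phi_0\ .\label{Jdef}
\end{align}
\Eqs{Ia}{Ic} are derived below; no fit is involved.
Each $C_k$ is a combination of alternating Euler sums of weight at most $k$,
which we have not reduced to a minimal basis. The terms of \Eq{Ic} without
$C_k$ add up to $0.211919914\ldots$. A hand evaluation with the
Euler--Maclaurin formula, at unit step in $\theta$, gives
$C_5\approx2.7121$, $C_6\approx2.2794$ and $C_7\approx3.9963$.
We have no rigorous error bound for these three values. They are used only
for \Eq{numc} and for the frequency shift.

At four loops the same calculation gives the sets 17 and 18 of
Ref.\cite{Laporta:slope}, for which that paper lists numerical values:
\begin{align}
X_{3,0}={}&-\frac{32818603}{22044960}-\frac{4}{27}\Z2+\frac{122}{8505}\Z3
+\frac{43}{27}\Z4=0.0085366428\ldots\ ,\label{s17}\\
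2X_{1,1}={}&\frac{17836237}{4762800}-\frac{4999}{864}\Z2-\frac{1201411}{793800}\Z3
+\frac{9174439}{1451520}\Z4-\frac{1304}{2835}u_4\nonumber\\
&+\frac{29945}{6912}\Z5+\frac{8225}{1728}\Z2\Z3-\frac{3275}{192}\Z4\ln2
=0.0533927095\ldots\ .\label{s18}
\end{align}
Both agree with Table 2 of Ref.\cite{Laporta:slope} in all the digits shown.
Since the two methods are unrelated, this checks our formulas and those two
entries.

The following statements hold at all orders.
\begin{enumerate}
\item[(i)] Every $X_{a,b}$ is positive. It is a rational linear combination of
1 and alternating Euler sums of weight at most $a+3b+1$.
\item[(ii)] $X_{a,0}$ is a rational linear combination of
$1,\Z2,\ldots,\Z{a+1}$. For $a\ge2$ the expression has the
highest-weight term
\begin{equation}\label{top}
\frac{a!}{(-3)^a}\,\frac{2-15a}{6}\,\Z{a+1}\ .
\end{equation}
\item[(iii)] Let $\Sigma_n=\sum_{a+2b=n}\binom{a+b}{a}X_{a,b}$ be the sum of
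these sets at $n+1$ loops. For $n\to\infty$,
\begin{equation}\label{large}
X_{n,0}\sim\frac{e^{-5/3}}{6}\,\frac{n!}{3^n}\ ,\qquad
\Sigma_n\sim\frac{e^{7/12}}{6}\,\frac{n!}{3^n}\ .
\end{equation}
\end{enumerate}
In the $g$-$2$ the chain of one-loop insertions grows like $n!/6^n$
\cite{Lautrup}, so in the slope it grows faster by a factor $2^n$.
Laporta remarked that $A_2$, $A_3$ and $A_4$ have the same sign.
Statement (i) shows that the present diagrams always have that sign; it does
not determine the sign of the complete $A_n$.

We now derive these results, setting $m=1$. For a photon of squared mass $s$,
the one-loop Dirac form factor is, up to a term independent of $t$,
\begin{equation}
\frac{\alpha}{2\pi}\int dx_1\,dx_2\,dy\;\delta(1-x_1-x_2-y)
\left[-\ln\Delta+\frac{1-4y+y^2+t(1-x_1)(1-x_2)}{\Delta}\right],
\end{equation}
where $\Delta=D-t\,x_1x_2$ and $D=(1-y)^2+sy$ (see section 6.3 of
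Ref.\cite{PS}, keeping the photon mass in every term). Differentiating at $t=0$
and integrating over $x_1$ and $x_2$, we find the slope $(\alpha/\pi)\kappa(s)$, with
\begin{equation}\label{kappa}
\kappa(s)=\int_0^1dy\left[\frac{1-y^3}{6D}+\frac{(1-y)^3(1-4y+y^2)}{12D^2}\right].
\end{equation}

Vacuum polarization multiplies the photon propagator at space-like momentum
$Q$ by $1/(1-\sum_n(\alpha/\pi)^n\Pi_n(Q^2))$, with $\Pi_n(0)=0$. A chain
gives the factor $\Pi=\Pi_1^a\Pi_2^b$. This function is analytic outside the cut
$-Q^2\ge4$, and it grows at most like a power of a logarithm at threshold and
at infinity. Therefore
\begin{equation}
\Pi(Q^2)=\int_4^\infty\frac{ds}{s}\,\rho(s)\,\frac{Q^2}{s+Q^2}\ ,\qquad
X_{a,b}=\int_4^\infty\frac{ds}{s}\,\rho(s)\,\kappa(s)\ .
\end{equation}
The double integral for $X_{a,b}$ converges absolutely, because each term of
\Eq{kappa} is $O(\ln s/s)$. Choosing $Q^2=(1-y)^2/y$ we have $D=y(s+Q^2)$, and so
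\begin{equation}
\int\frac{ds}{s}\rho\,\frac{(1-y)^2}{D}=\Pi\ ,\qquad
\int\frac{ds}{s}\rho\,\frac{(1-y)^4}{D^2}=\Pi+\frac{y(1-y)}{1+y}\frac{d\Pi}{dy}\ .
\end{equation}
Inserting these in \Eq{kappa} gives
\begin{equation}
X_{a,b}=\int_0^1dy\left[\frac{3-2y+3y^2}{12(1-y)}\,\Pi
+\frac{y(1-4y+y^2)}{12(1+y)}\,\frac{d\Pi}{dy}\right].
\end{equation}
The second term can be integrated by parts without boundary terms, since
$y\Pi$ vanishes at both ends. The result is
\begin{equation}\label{spacelike}
X_{a,b}=\int_0^1dy\;w(y)\,\Pi_1^a\Pi_2^b\ ,\qquad
w(y)=\frac1{3(1-y)}+\frac13-\frac{5y}{12}-\frac1{2(1+y)^2}\ .
\end{equation}

It is convenient to use the variable $c=(1+y)/(1-y)$, which runs from 1 to
$\infty$. Then $w\,dy=W\,dc$, with
\begin{equation}\label{W}
12W=\frac4{c+1}-\frac2{(c+1)^2}+\frac{20}{(c+1)^3}-\frac3{c^2}\ .
\end{equation}
The functions $\Pi_1$ and $\Pi_2$ are known \cite{KS,BFT}. They are $-4\pi^2/3$
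times the functions $\Pi^{(0)}$ and $\Pi^{(1)}$ of Eq.(10) of Ref.\cite{CKS},
where $u=y$ and $1/z=1-c^2$. In our notation,
\begin{align}
18\,\Pi_1={}&3c(3-c^2)\,\theta+6c^2-16\ ,\label{Pi1}\\
96\,\Pi_2={}&4(3-c^2)\left[(1+c^2)I-2cJ\right]+(c^2-1)(c^2+15)\,\theta^2\nonumber\\
&+12c(5-3c^2)\,\theta+52c^2-72\ .\label{Pi2}
\end{align}
Thus $W\Pi_1^a\Pi_2^b$ is a sum of terms $R(c)M$, where $M=\theta^kI^iJ^j$ and
$R$ is a rational function with poles only at $c=0,-1,\infty$.

Using $d\Phi_n/d\theta=-\Phi_{n-1}$ and $\Phi_0=c/2-3/2+1/c$, one finds that
the derivatives close on these monomials:
\begin{equation}\label{ode}
\frac{d\theta}{dc}=-\frac{2}{c^2-1}\ ,\qquad
\frac{dI}{dc}=-\frac{2J}{c^2-1}\ ,\qquad
\frac{dJ}{dc}=-\left(1-\frac2{c^2}\right)\theta^2\ .
\end{equation}
All three functions vanish at $c=\infty$. With $x=1/c$, \Eq{ode} gives
\begin{align}
\theta&=2x\left(1+\tfrac13x^2+\tfrac15x^4+\ldots\right),\nonumber\\
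J&=4x\left(1-\tfrac49x^2-\tfrac{37}{225}x^4-\tfrac{38}{441}x^6-\ldots\right),\label{series}\\
I&=4x^2\left(1+\tfrac5{18}x^2+\tfrac{88}{675}x^4+\tfrac{1681}{22050}x^6+\ldots\right).\nonumber
\end{align}

The integral of a single term $RM$ may diverge at $c=\infty$. We cut it off at
$c=\Lambda$ and keep its finite part (FP), dropping positive powers of $\Lambda$
and $\ln\Lambda$. This operation is linear, and it leaves the convergent total
unchanged. Following Hermite's method for rational integrals, we decompose $R$
uniquely as
\begin{equation}\label{hermite}
R=\frac{dS}{dc}+\frac{\lambda_+}{c+1}+\frac{\lambda_-}{c(c+1)}\ ,\qquad S(1)=0\ ,
\end{equation}
with $S$ a rational function. We denote by $\delta$ the coefficient of $c^0$ in
the expansion of $SM$ at infinity, and we define the master integrals
\begin{equation}
\av{M}_\pm=\int_0^1\frac{M\,dy}{1\mp y}\ .
\end{equation}
Since $dc/(c+1)=dy/(1-y)$ and $dc/(c(c+1))=dy/(1+y)$, an integration by parts gives
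\begin{align}\label{rec}
\FP RM={}&\delta+\lambda_+\av{M}_++\lambda_-\av{M}_-\nonumber\\
&+\FP\frac{2S}{c^2-1}\left(k\,\theta^{k-1}I^iJ^j+i\,\theta^kI^{i-1}J^{j+1}\right)\nonumber\\
&+\FP j\,S\left(1-\frac2{c^2}\right)\theta^{k+2}I^iJ^{j-1}\ .
\end{align}

The condition $S(1)=0$ removes the boundary term at $c=1$. It also ensures that
the new rational coefficients again have poles only at $0,-1,\infty$.
The new monomials are lower in the lexicographic order of $(i+j,i,k)$.
We therefore start from the highest monomial, add the new terms to the
coefficients of the lower ones, and finish after finitely many steps.
All the master integrals converge except $\av{1}_+$. That one is the only
possible source of $\ln\Lambda$, so its coefficient must vanish, which
provides a check of each calculation.

As an example, take $216X_{1,0}$. The coefficient of $\theta$ is
\begin{equation}
-12c^2+27c-48+\frac{156}{c+1}+\frac{12}{(c+1)^2}-\frac{120}{(c+1)^3}-\frac{27}{c}\ ,
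\end{equation}
so that $(\lambda_+,\lambda_-,\delta)=(129,-27,-296/3)$. After this step the
coefficient of $M=1$ is
\begin{equation}
16c-27-\frac{238}{(c+1)^2}-\frac{260}{(c+1)^3}+\frac{48}{c^2}\ ,
\end{equation}
with $\lambda_\pm=0$ and $\delta=-169/2$. With $\av{\theta}_+=\Z2$ and
$\av{\theta}_-=\Z2/2$ we recover the known two-loop vacuum polarization term
$X_{1,0}=\frac{77}{144}\Z2-\frac{1099}{1296}$ \cite{BMR}.

Table \ref{tab:steps} lists the output of every step for the 4-loop and 5-loop
sets. In each block the left-hand side is the sum over the rows of
$\delta+\lambda_+\av{M}_++\lambda_-\av{M}_-$.

{\footnotesize
\begin{longtable}{lrrr}
\caption{Steps of the reduction \Eq{rec}, applied to
$12\cdot18^a\cdot96^b\,X_{a,b}$.}\label{tab:steps}\\
\hline
$M$ & $\lambda_+$ & $\lambda_-$ & $\delta$\\
\hline
\multicolumn{4}{l}{$69984\,X_{3,0}$}\\
$\theta^3$ & $18576$ & $0$ & $5290016/315$\\
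$\theta^2$ & $17568/35$ & $0$ & $-5082656/105$\\
$\theta$ & $0$ & $-20736$ & $4875296/105$\\
$1$ & $0$ & $0$ & $-4165171/35$\\
\hline
\multicolumn{4}{l}{$20736\,X_{1,1}$}\\
$\theta I$ & $4092$ & $-324$ & $385984/1575$\\
$I$ & $-14976/35$ & $0$ & $-627904/1575$\\
$\theta J$ & $2944/35$ & $0$ & $564736/1575$\\
$J$ & $0$ & $0$ & $-80896/1575$\\
$\theta^3$ & $1473$ & $10113$ & $-982816/525$\\
$\theta^2$ & $-6381488/1225$ & $-99488/35$ & $20197856/3675$\\
$\theta$ & $-31856$ & $-56264$ & $-32804576/3675$\\
$1$ & $0$ & $0$ & $53870616/1225$\\
\hline
\multicolumn{4}{l}{$1259712\,X_{4,0}$}\\
$\theta^4$ & $-150336$ & $0$ & $178193152/525$\\
$\theta^3$ & $1668096/55$ & $0$ & $-700570624/525$\\
$\theta^2$ & $373248/35$ & $0$ & $345926144/175$\\
$\theta$ & $0$ & $442368$ & $-27464704/21$\\
$1$ & $0$ & $0$ & $24457196/7$\\
\hline
\multicolumn{4}{l}{$373248\,X_{2,1}$}\\
$\theta^2I$ & $-43776$ & $0$ & $659084864/18375$\\
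$\theta I$ & $367488/35$ & $10368$ & $-3755489664/55125$\\
$I$ & $-9216/25$ & $0$ & $1778235072/55125$\\
$\theta^2J$ & $297984/35$ & $0$ & $-3447931072/55125$\\
$\theta J$ & $423936/175$ & $0$ & $6800384384/55125$\\
$J$ & $0$ & $0$ & $-3352453312/55125$\\
$\theta^4$ & $-240792/5$ & $-499992/5$ & $-61430432/2625$\\
$\theta^3$ & $-39473376/1225$ & $6293792/175$ & $584392704/2625$\\
$\theta^2$ & $2862414944/6125$ & $95477952/175$ & $-8817394880/18375$\\
$\theta$ & $642005728/735$ & $55543872/35$ & $2349360384/6125$\\
$1$ & $0$ & $0$ & $-20645176464/18375$\\
\hline
\multicolumn{4}{l}{$110592\,X_{0,2}$}\\
$I^2$ & $-9216$ & $0$ & $2218784/2025$\\
$IJ$ & $288768/35$ & $0$ & $1580288/2025$\\
$J^2$ & $4096/5$ & $0$ & $-2785792/2025$\\
$\theta^2I$ & $-960$ & $-47040$ & $-2261248/225$\\
$\theta I$ & $103712256/1225$ & $3106816/35$ & $13932544/675$\\
$I$ & $-1246208/75$ & $0$ & $-13353152/675$\\
$\theta^2J$ & $-5828352/1225$ & $-239360/7$ & $7353088/675$\\
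$\theta J$ & $196096/3$ & $760832/5$ & $-7769600/675$\\
$J$ & $0$ & $0$ & $3381248/225$\\
$\theta^4$ & $-77152/5$ & $-77152/5$ & $1934720/225$\\
$\theta^3$ & $32175932416/128625$ & $-307976704/1225$ & $-22638592/375$\\
$\theta^2$ & $213882112/2625$ & $692275328/525$ & $48747776/375$\\
$\theta$ & $-102653864320/128625$ & $-5208366848/3675$ & $-167592448/1125$\\
$1$ & $0$ & $0$ & $625734848/2625$\\
\hline
\end{longtable}}

It remains to evaluate the master integrals. Those quadratic in $I$ and $J$ are
the constants of \Eq{Cdef}. For $k\ge1$,
\begin{equation}\label{mtheta}
\av{\theta^k}_+=k!\,\Z{k+1}\ ,\qquad
\av{\theta^k}_-=(1-2^{-k})\,k!\,\Z{k+1}\ .
\end{equation}
For the linear ones we put $\phi_n=1+2(-1)^n$ and
\begin{equation}
Z_\pm(p,q)=\sum_{N>n\ge1}\frac{(\pm1)^{N-n-1}\phi_n}{N^p\,n^q}\ .
\end{equation}
Expanding \Eqs{Idef}{Jdef} in powers of $y$ and integrating term by term,
\begin{align}
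\av{\theta^kI}_\pm={}&6\Z3\av{\theta^k}_\pm+12\,k!\,Z_\pm(k+1,3)\nonumber\\
&+8(k+1)!\,Z_\pm(k+2,2)+2(k+2)!\,Z_\pm(k+3,1)\ ,\\
\av{\theta^kJ}_\pm={}&-4\,k!\,Z_\pm(k+1,2)-4(k+1)!\,Z_\pm(k+2,1)\nonumber\\
&-2(k+2)!\,Z_\pm(k+3,0)\ .
\end{align}
In $\av{I}_+$ the first two terms diverge separately. Since
$\Phi_3=-\Z3/2$ at $y=1$, their sum is
\begin{equation}
-12\sum_{n\ge1}\frac{\phi_n}{n^3}\sum_{l=1}^n\frac1l=51\Z4-24u_4-42\Z3\ln2\ .
\end{equation}

For $q=0$ the sum over $n$ is elementary. With $\eta(p)=(1-2^{1-p})\Z p$,
\begin{align}
Z_+(p,0)&=\Z{p-1}-2\Z p+\eta(p)\ ,\nonumber\\
Z_-(p,0)&=2\eta(p-1)-\tfrac52\eta(p)+\tfrac12\Z p\ .
\end{align}
The other sums are alternating double sums of weight at most 6, whose
reductions are known and proven \cite{BBV}. They give
\begin{align}
Z_+(2,2)&=-\tfrac{65}8\Z4+7\Z3\ln2+4u_4\ ,\nonumber\\
Z_-(2,2)&=-\tfrac{127}{16}\Z4+7\Z3\ln2+4u_4\ ,\nonumber\\
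Z_+(3,1)&=\tfrac{21}8\Z4-\tfrac72\Z3\ln2\ ,\nonumber\\
Z_-(3,1)&=\tfrac{13}4\Z4-\tfrac72\Z3\ln2-u_4\ ,\nonumber\\
Z_+(2,3)&=\tfrac{61}{16}\Z5-\tfrac94\Z2\Z3\ ,\qquad
Z_-(2,3)=2\Z5-\tfrac98\Z2\Z3\ ,\nonumber\\
Z_+(3,2)&=-\tfrac{109}{16}\Z5+\tfrac72\Z2\Z3\ ,\quad
Z_-(3,2)=-\tfrac{27}4\Z5+\tfrac72\Z2\Z3\ ,\nonumber\\
Z_+(4,1)&=6\Z5-\tfrac74\Z2\Z3-\tfrac{15}4\Z4\ln2\ ,\nonumber\\
Z_-(4,1)&=\tfrac{149}{32}\Z5-\tfrac74\Z2\Z3-\tfrac{15}8\Z4\ln2\ ,
\end{align}
and
\begin{align}
Z_+(3,3)+2Z_+(4,2)+2Z_+(5,1)&=\tfrac{33}{16}\zeta^2(3)-\tfrac{109}{32}\Z6-4u_6\ ,\nonumber\\
Z_-(3,3)+2Z_-(4,2)+2Z_-(5,1)&=\tfrac{69}{32}\zeta^2(3)-\tfrac{107}{32}\Z6-2u_6\ .
\end{align}
The nine linear master integrals which occur in Table \ref{tab:steps} are therefore
\begin{align}\label{masters}
\av{I}_+&=8u_4-\tfrac72\Z4\ ,\nonumber\\
\av{\theta J}_+&=25\Z4-16u_4-12\Z3\ ,\nonumber\\
\av{\theta J}_-&=26\Z4-8u_4-18\Z3\ ,\nonumber\\
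\av{\theta I}_+&=\tfrac{35}4\Z5+14\Z2\Z3-45\Z4\ln2\ ,\nonumber\\
\av{\theta I}_-&=-\tfrac{225}8\Z5+\tfrac{49}2\Z2\Z3-\tfrac{45}2\Z4\ln2\ ,\\
\av{\theta^2J}_+&=-\tfrac{77}2\Z5+14\Z2\Z3+90\Z4\ln2-48\Z4\ ,\nonumber\\
\av{\theta^2J}_-&=\tfrac{123}4\Z5+14\Z2\Z3+45\Z4\ln2-84\Z4\ ,\nonumber\\
\av{\theta^2I}_+&=\tfrac{123}2\zeta^2(3)-\tfrac{327}4\Z6-96u_6\ ,\nonumber\\
\av{\theta^2I}_-&=\tfrac{243}4\zeta^2(3)-\tfrac{321}4\Z6-48u_6\ .\nonumber
\end{align}
Inserting \Eq{mtheta} and \Eq{masters} in Table \ref{tab:steps} gives
\Eqs{Ia}{Ic} and \Eqs{s17}{s18}.

We turn to the statements at all orders. From $1/(1-y)\ge1+y$ and
$(1+y)^{-2}\le1$ we get $w\ge\frac16-\frac y{12}>0$. The spectral densities of
$\Pi_1$ and $\Pi_2$ are positive, so both functions are positive at space-like
momentum, and \Eq{spacelike} gives $X_{a,b}>0$.
Now assign the weights 1, 3 and 2 to $\theta$, $I$ and $J$. The monomials in
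$\Pi_1^a\Pi_2^b$ have weight at most $a+3b$, and \Eq{rec} never raises it.
A monomial of weight $p$ is a combination of harmonic polylogarithms and
multiples of $\Z3$, of total weight at most $p$. Its coefficients are rational
functions of $y$ with poles only at $y=\pm1$. Hence $\av{M}_\pm$ is a
rational combination of 1 and harmonic polylogarithms at $y=1$, that is of
alternating Euler sums, of weight at most $p+1$ \cite{RV}. This proves (i).

For $b=0$ only the monomials $\theta^k$ with $k\le a$ occur. By \Eq{mtheta}, the
only constant other than a zeta value which could appear is $\av{1}_-=\ln2$.
The initial coefficient of $\theta^k$ has a pole of order at most
$\max(2-k,0)$ at $c=0$, because the coefficient of $\theta$ in \Eq{Pi1}
vanishes there. The step from $R$ to $2S/(c^2-1)$ does not create a pole at $c=0$,
and it removes a simple one. So the residue at $c=0$ of the final coefficient of
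$M=1$ is that of $W(6c^2-16)^a/18^a$. This is zero by parity, and
$\ln2$ is absent.
For $a\ge2$ the term $\Z{a+1}$ comes only from the first step. There
$\lambda_-=0$, and $\lambda_+$ is the residue at $c=-1$ of
$W\,[c(3-c^2)/6]^a$. Since
\begin{equation}
\frac{c(3-c^2)}6=-\frac13\left[1-\frac32(c+1)^2+O\big((c+1)^3\big)\right],
\end{equation}
this residue is $(-3)^{-a}\left(\frac13-\frac{5a}2\right)$, which gives \Eq{top}
and proves (ii).

To prove (iii), let $r_+>r_-$ be the roots of $r^2=\Pi_1r+\Pi_2$. Then
\begin{equation}
h_n=\sum_{a+2b=n}\binom{a+b}{a}\Pi_1^a\Pi_2^b=\sum_{l=0}^n r_+^{\,l}\,r_-^{\,n-l}\ ,
\end{equation}
and \Eq{spacelike} becomes
\begin{equation}\label{gamma}
\frac{3^n}{n!}\,\Sigma_n=\int_0^\infty d\theta\;\frac{\theta^ne^{-\theta}}{n!}\;
w\,h_n\left(\frac3\theta\right)^n .
\end{equation}
For $\theta\to\infty$ we have $w\to\frac16$. Up to exponentially small terms,
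\Eqs{Pi1}{Pi2} give $\Pi_1=\frac\theta3-\frac59$ and
$\Pi_2=\frac\theta4+\Z3-\frac5{24}$. It follows that
$3r_+=\theta+\frac7{12}+O(1/\theta)$ and that $r_-$ is bounded.

On the interval $|\theta-n|\le n^{2/3}$, the factor $w\,h_n(3/\theta)^n$ therefore
tends uniformly to $e^{7/12}/6$, while the integral of $\theta^ne^{-\theta}/n!$
tends to 1. On the rest of the range $\theta\ge1$, $w$ is bounded and
$|h_n|\le(n+1)[(\theta+C)/3]^n$ for some constant $C$. This part is at most
$O(n)$ times a tail of the gamma distribution, which is $O(e^{-C'n^{1/3}})$
with $C'>0$. The range $\theta<1$ contributes at most $C''^{\,n}/n!$, since
$\Pi_1$ and $\Pi_2$ are $O(\theta^2)$ there and compensate the pole of $w$.
This gives the second formula of \Eq{large}. The first follows in the same way,
with $r_+=\Pi_1$ and $r_-=0$.

The weight $w$ in \Eq{spacelike} does not depend on the insertion. The other
seven 5-loop sets with a single dressed photon, I(d) to I(j), thus require only
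the three-loop and four-loop vacuum polarization at space-like momentum, for
which approximations exist \cite{BMM}. The remaining 22 sets need other methods.

\begin{thebibliography}{99}
\bibitem{Laporta:slope} S.~Laporta, \emph{High-precision calculation of the 4-loop
QED contribution to the slope of the Dirac form factor}, arXiv:1910.01248.
\bibitem{Forner} F.~Forner, A.~von Manteuffel, C.~Nega and L.~Tancredi,
\emph{The four-loop ladder integral family for the QED electron self-energy},
arXiv:2611.32854.
\bibitem{AHKN} T.~Aoyama, M.~Hayakawa, T.~Kinoshita and M.~Nio,
Phys. Rev. Lett. 109 (2012) 111807, arXiv:1205.5368.
\bibitem{BMR} R.~Barbieri, J.~A.~Mignaco and E.~Remiddi,
Nuovo Cim. A 11 (1972) 824 and 865.
\bibitem{MvR} K.~Melnikov and T.~van Ritbergen,
Phys. Rev. Lett. 84 (2000) 1673, arXiv:hep-ph/9911277.
\bibitem{CTR} M.~Caffo, S.~Turrini and E.~Remiddi, Phys. Rev. D 30 (1984) 483.
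\bibitem{Laporta94} S.~Laporta, Phys. Lett. B 328 (1994) 522, arXiv:hep-ph/9404204.
\bibitem{SLK} O.~P.~Solovtsova, V.~I.~Lashkevich and L.~P.~Kaptari, arXiv:2310.11894.
\bibitem{BMM} P.~A.~Baikov, A.~Maier and P.~Marquard,
Nucl. Phys. B 877 (2013) 647, arXiv:1307.6105.
\bibitem{KIK} E.~Yu.~Korzinin, V.~G.~Ivanov and S.~G.~Karshenboim,
arXiv:1311.5784, Appendix E.
\bibitem{LdR} B.~Lautrup and E.~de Rafael, Nucl. Phys. B 70 (1974) 317.
\bibitem{Lautrup} B.~Lautrup, Phys. Lett. B 69 (1977) 109.
\bibitem{PS} M.~E.~Peskin and D.~V.~Schroeder,
\emph{An Introduction to Quantum Field Theory}, Addison-Wesley (1995).
\bibitem{KS} G.~K\"all\'en and A.~Sabry,
K. Dan. Vidensk. Selsk. Mat.-Fys. Medd. 29, No.~17 (1955).
\bibitem{BFT} D.~J.~Broadhurst, J.~Fleischer and O.~V.~Tarasov,
Z. Phys. C 60 (1993) 287, arXiv:hep-ph/9304303.
\bibitem{CKS} K.~G.~Chetyrkin, J.~H.~K\"uhn and M.~Steinhauser,
Nucl. Phys. B 482 (1996) 213, arXiv:hep-ph/9606230.
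\bibitem{BBV} J.~Bl\"umlein, D.~J.~Broadhurst and J.~A.~M.~Vermaseren,
Comput. Phys. Commun. 181 (2010) 582, arXiv:0907.2557.
\bibitem{RV} E.~Remiddi and J.~A.~M.~Vermaseren, Int. J. Mod. Phys. A 15 (2000) 725.
\end{thebibliography}
\end{document}
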